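# Stable Exact Domain Walls in Coupled Complex Ginzburg–Landau Equations

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

A domain wall in two coupled complex Ginzburg–Landau equations separates a plane wave in one component from a plane wave in the other. We solve the Bekki–Nozaki ansatz for such walls with arbitrary complex coefficients, obtaining a family with eight real parameters. Every wall in the two explicit families of Yee, Tsang, Malomed and Chow is shown either to solve an ill-posed system or to have an unstable background. We then identify exact moving walls whose stability boundary can be determined in closed form, for arbitrarily strong dispersion. Inside this boundary they are spectrally and nonlinearly stable, and outside it they are spectrally unstable. Stability extends to an open subset of the eight-parameter family, and stable walls persist for an open set of all ten real coefficients. All results are proved analytically, with no assumption on the spectrum.

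# 1. Introduction

Two wave families competing in a dissipative medium near onset are described by coupled complex Ginzburg–Landau equations (CGLEs),[1,2]

$$
\begin{aligned}
iA_t+p_1A_{xx}+(q_1|A|^2+q_2|B|^2)A&=i\gamma_1A,\\
iB_t+p_2B_{xx}+(q_1|B|^2+q_2|A|^2)B&=i\gamma_2B,
\end{aligned}\tag{1}
$$

with complex $p_j,q_j$ and real $\gamma_j$. If each wave suppresses the other, the medium splits into domains separated by walls.

The basic exact wall is the stationary hyperbolic-tangent solution of the real equations with $q_2=3q_1$.[3] Malomed later obtained further real solutions, including sources and sinks.[4] For complex coefficients, Conte and Musette found exact front pairs in a system with $p_1=p_2$, $\gamma_1=\gamma_2$ and opposite group velocities.[5] The closest work to ours is that of Yee, Tsang, Malomed and Chow.[6] Using the bilinear operator of Nozaki and Bekki,[7] they constructed two four-parameter families of walls for eq. (1), with either purely imaginary or purely real $q_1,q_2$. They examined stability by simulating two examples.

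Less is known rigorously about stability. Stationary walls of the conservative equations can be treated as energy minimizers.[8,9] In the dissipative case, counting arguments and simulations are available.[2] For a single CGLE, nonlinear stability of fronts has been deduced from spectral assumptions,[10] and spectral stability has been proved for certain quenched fronts.[11] To our knowledge, no exact moving wall of eq. (1) with nonzero dispersion has been proved stable.

Our aim is to find such walls and to determine exactly where they are stable. The main results are Theorems 3 and 4.

Section 2 fixes the notation. Section 3 solves the front ansatz and examines the earlier families. The moving walls are presented in Section 4, and their spectrum is analysed in Section 5. Stability and persistence are established in Section 6, and Section 7 concludes. The nonlinear estimates are given in the Appendix.

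# 2. The coupled CGL model and the notions of stability

(A) *The envelope equations*

Put $d_j=ip_j$, $a=-iq_1$ and $b=-iq_2$. Except in Section 3(B), we assume positive diffusion, $\operatorname{Re}d_j>0$. Write

$$
A=e^{i(\kappa_1x-\Omega_1t)}\mathcal A(\xi,t),\qquad B=e^{i(\kappa_2x-\Omega_2t)}\mathcal B(\xi,t),\qquad \xi=x-ct. \tag{2}
$$

Single-component plane waves with intensities $X,Y>0$ exist precisely when

$$
\gamma_1+i\Omega_1=aX+d_1\kappa_1^2,\qquad \gamma_2+i\Omega_2=aY+d_2\kappa_2^2. \tag{3}
$$

With $w_j=c+2i\kappa_jd_j$, and primes denoting $\partial_\xi$, eq. (1) becomes

$$
\begin{aligned}
\mathcal A_t&=d_1\mathcal A''+w_1\mathcal A'+(aX-a|\mathcal A|^2-b|\mathcal B|^2)\mathcal A,\\
\mathcal B_t&=d_2\mathcal B''+w_2\mathcal B'+(aY-a|\mathcal B|^2-b|\mathcal A|^2)\mathcal B.
\end{aligned}\tag{4}
$$

A *wall* is a steady solution $W_0=(\mathcal A_0,\mathcal B_0)$ that tends to $(0,\sqrt Y)$ at $-\infty$ and to $(\sqrt X,0)$ at $+\infty$. These limits are its *backgrounds*.

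(B) *Stability*

The linearization about a background has modes $e^{il\xi+\lambda t}$, which perturb either the occupied or the absent component. The background is *unstable* if some mode has $\operatorname{Re}\lambda>0$. It is *stable* if $\operatorname{Re}a>0$, all modes of the absent component decay, and those of the occupied component obey $\operatorname{Re}\lambda\le-\eta l^2$ for some $\eta>0$.

Let $L$ be the linearization of eq. (4) about $W_0$, acting on four real components. The wall is *spectrally stable* if the spectrum of $L$ in $L^2(\mathbb R)$ lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$. It is *spectrally unstable* if this spectrum meets $\operatorname{Re}\lambda>0$.

We use the standard fact that $L-\lambda$ is Fredholm exactly when $\lambda$ belongs to the spectrum of neither limiting operator at $\pm\infty$.[12,13] In particular, an unstable background makes the wall spectrally unstable.

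The wall is *nonlinearly stable* if the following holds whenever $\epsilon=\|(1+e^{\xi/2})(W(0)-W_0)\|_{H^2}$ is small enough.

- The solution $W=(\mathcal A,\mathcal B)$ is global, and $\|W(t)-W_0\|_\infty\le C\epsilon$.
- For some $y_\infty,\chi_\infty=O(\epsilon)$, it converges to the shifted wall $(\mathcal A_\infty,\mathcal B_\infty)=(\mathcal A_0,e^{i\chi_\infty}\mathcal B_0)(\xi-y_\infty)$, exponentially in time and uniformly on each half-line $\xi\ge\mathrm{const}$.
- The moduli converge on the whole line:

$$
\big\||\mathcal A|-|\mathcal A_\infty|\big\|_\infty+\big\||\mathcal B|-|\mathcal B_\infty|\big\|_\infty\le C\epsilon(1+t)^{-1/4}. \tag{5}
$$

# 3. Front pairs with arbitrary complex coefficients

(A) *Solution of the ansatz*

For $k>0$ and real chirps $\alpha,\beta$, let $m=1+i\alpha$, $n=1+i\beta$ and

$$
\mathcal A_0=\sqrt X\,u^m,\qquad \mathcal B_0=\sqrt Y\,v^n,\qquad u=\frac1{1+e^{-k\xi}},\qquad v=1-u. \tag{6}
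$$

Reference 6 treats the case $\kappa_1=-\alpha k$, $\kappa_2=0$, with $b/a$ real. Following Conte and Musette,[5] we solve for quantities that enter the equations linearly.

**Theorem 1.** *Expressions (2) and (6) solve eq. (1) if and only if eq. (3) holds and*

$$
d_1=\frac{aX+bY}{k^2m(m+1)},\quad d_2=\frac{bX+aY}{k^2n(n+1)},\quad
w_1=kd_1-\frac{2aX}{km},\quad w_2=\frac{2aY}{kn}-kd_2. \tag{7}
$$

*Thus all such walls are obtained by choosing $a,b,X,Y,k,\alpha,\beta$, with $\operatorname{Re}d_j>0$, subject to the single real condition*

$$
\frac{\operatorname{Re}(w_1\bar d_1)}{\operatorname{Re}d_1}=\frac{\operatorname{Re}(w_2\bar d_2)}{\operatorname{Re}d_2}. \tag{8}
$$

*The common value is $c$. Moreover $\kappa_j=\operatorname{Im}w_j/(2\operatorname{Re}d_j)$, and eq. (3) gives $\gamma_j,\Omega_j$.*

*Proof.* The limits $\xi\to\pm\infty$ force eq. (3). Since $u'=kuv$, the first steady equation in (4), divided by $v\mathcal A_0$, reads

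$$
d_1k^2m(mv-u)+w_1km+aX(1+u)-bYv=0.
$$

This is affine in $u$, so it holds identically if and only if it holds at $u=0$ and $u=1$. These two conditions give $d_1$ and $w_1$. The second equation is treated by exchanging $u$ with $v$, $X$ with $Y$ and $k$ with $-k$. Solving $w_j=c+2i\kappa_jd_j$ for real $c,\kappa_j$ gives the rest. ∎

(B) *The earlier families*

**Theorem 2.** *Every wall in Sections 4 and 5 of ref. 6 either has $\operatorname{Re}d_j<0$ for some $j$, so that eq. (1) contains backward diffusion and is ill-posed, or has an unstable background.*

*Proof.* A perturbation of the absent component that is uniform in $x$ grows at the rate $\gamma_1-Y\operatorname{Re}b$ on the left and $\gamma_2-X\operatorname{Re}b$ on the right. By eq. (3), the sum of these rates is

$$
(X+Y)\operatorname{Re}(a-b)+\kappa_1^2\operatorname{Re}d_1+\kappa_2^2\operatorname{Re}d_2. \tag{9}
$$

Both families have $\operatorname{Re}a=\operatorname{Re}b$ and $\kappa_1=-\alpha k$. It therefore suffices to show that $\alpha\neq0$ and $\operatorname{Im}p_1\ne0$, since then (9) is positive whenever both $\operatorname{Re}d_j\ge0$.

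In the rest of this proof, symbols and equation numbers are those of ref. 6. In the first family, (23) and (24) give $\alpha^2=8+3\beta^2$. Since $\omega\neq0$ by (27), eq. (28) gives $\operatorname{Im}p_1\ne0$. In the second family, (47) gives $\alpha\ne0$, (48) gives $\sigma_1\ne-1$, and (49) gives $\omega p_{2r}\neq0$. Hence $\operatorname{Im}p_1\ne0$ by (50). ∎

The example described as stable in Fig. 4 of ref. 6 has $\operatorname{Im}p_1=4/(15\sqrt2)>0$, and so falls under the first alternative.

# 4. A family of moving walls ($q_2=3q_1$)

Equation (9) shows that stability requires $\operatorname{Re}b>\operatorname{Re}a$. Take

$$
k=X=1,\qquad Y=\rho,\qquad \alpha=\beta=0,\qquad a=2e^{i\vartheta},\qquad b=Ga,
$$

with $G>0$ and $|\vartheta|<\pi/2$. The left side of eq. (8) minus the right side is

$$
(G-3)(1+\rho)/\cos\vartheta. \tag{10}
$$

Thus $G=3$ yields a wall for every $\rho>0$ and every $\vartheta$. With

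$$
\delta_1=1+3\rho,\qquad \delta_2=3+\rho,\qquad \omega_j=3(\rho-1)/\delta_j,
$$

it is given by

$$
\begin{gathered}
W_0=(u,\sqrt\rho\,v),\qquad d_j=\delta_je^{i\vartheta},\qquad w_j=\omega_jd_j,\\
c=\frac{3(\rho-1)}{\cos\vartheta},\qquad \kappa_j=\tfrac12\omega_j\tan\vartheta .
\end{gathered}\tag{11}
$$

The ratio of dispersion to diffusion is $\tan\vartheta$. The case $\rho=1$, $\vartheta=0$ is the wall of ref. 3. We take $\rho>1$, since $\rho<1$ reduces to this by exchanging the components, reflecting and rescaling. Put

$$
\Theta=9(\rho-1)^2\tan^2\vartheta .
$$

**Theorem 3.** *The wall (11), with $\rho>1$, is spectrally and nonlinearly stable if*

$$
\Theta<\min\{4+12\rho,\ 72-8\rho^2\}. \tag{12}
$$

*It is spectrally unstable if the opposite strict inequality holds.*

For each $\vartheta$, however close to $\pm\pi/2$, condition (12) holds on an interval of $\rho$.

*Example.* Take $\rho=2$, $\vartheta=\pi/4$, and multiply all rates by $\sqrt2$. Then

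$$
p_1=7-7i,\quad p_2=5-5i,\quad q_1=-2+2i,\quad q_2=-6+6i,\quad \gamma_1=\tfrac{65}{28},\quad\gamma_2=\tfrac{89}{20},
$$

$$
A=\frac{e^{i(3x/14-65t/28)}}{1+e^{-(x-6t)}},\qquad B=\frac{\sqrt2\,e^{i(3x/10-89t/20)}}{1+e^{x-6t}} .
$$

This wall is stable, because $\Theta=9<\min\{28,40\}$.

We first show that (12) is the stability condition for the backgrounds.

**Lemma 1.** *Under (12), both backgrounds are stable. Under the opposite strict inequality, the right background is unstable.*

*Proof.* Write the relative perturbation of the occupied component as $r+i\theta$. In the laboratory frame, a Fourier mode $Z$ of $(r,\theta)$ obeys

$$
Z_t=-\delta_j\mathcal R_\vartheta HZ,\qquad H=\begin{pmatrix}l^2+h_j&2i\kappa_jl\\-2i\kappa_jl&l^2\end{pmatrix},
$$

where $h_1=4/\delta_1$, $h_2=4\rho/\delta_2$, and $\mathcal R_\vartheta$ is rotation through $\vartheta$. For an eigenvector,

$$
\operatorname{Re}\lambda\,\langle HZ,Z\rangle=-\delta_j\cos\vartheta\,|HZ|^2. \tag{13}
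$$

Also $\det H=l^2(l^2+h_j-4\kappa_j^2)$. If $4\kappa_j^2<h_j$, the least eigenvalue of $H$ is at least $\det H/\operatorname{tr}H\ge\mathrm{const}\cdot l^2$, and eq. (13) gives $\operatorname{Re}\lambda\le-\eta l^2$.

If $4\kappa_j^2>h_j$, then for small $l\ne0$ the two eigenvalues have a negative real product. Their real parts are nonzero by eq. (13), and therefore have opposite signs.

Since $\Theta=4\kappa_j^2\delta_j^2$, these sideband conditions and the maximal growth rates used in (9) give the following thresholds for $\Theta$.

| Background | Occupied component | Absent component |
|---|---|---|
| right | $4(1+3\rho)$ | $8(9-\rho^2)$ |
| left | $4\rho(3+\rho)$ | $8(9\rho^2-1)$ |

For $\rho>1$, both entries of the second row exceed $4(1+3\rho)$. ∎

It remains to exclude instabilities localized at the wall.

# 5. The spectrum of the moving walls

(A) *The weighted operator*

Let $1<\rho<3$. Then

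$$
0<\omega_1<\tfrac35,\qquad \omega_1<\omega_2<1,\qquad s:=\omega_2-\omega_1=\tfrac23\omega_1\omega_2<\tfrac25 .
$$

Following Sattinger,[14] we use exponential weights. Let $\mathcal X^j$ be the space of perturbations $U=(P,Q)$ with $e^{\omega_1\xi/2}P$ and $e^{\omega_2\xi/2}Q$ in $H^j$. Unlabelled norms and real inner products refer to $\mathcal X^0$. The operator $L$, with domain $\mathcal X^2$, generates an analytic semigroup, and

$$
LU=-e^{i\vartheta}(K_+\operatorname{Re}U+iK_-\operatorname{Im}U) \tag{14}
$$

with real operators $K_\pm$.

The operator $K_-$ is diagonal and self-adjoint. On $(u\theta_1,v\theta_2)$ its quadratic form is

$$
\delta_1\int u^2e^{\omega_1\xi}\theta_1'^2+\delta_2\int v^2e^{\omega_2\xi}\theta_2'^2 .
$$

Its essential spectrum begins at the least of the positive numbers $\delta_j\omega_j^2/4$, $\delta_1(1+\omega_1/2)^2$ and $\delta_2(1-\omega_2/2)^2$. As $(u,0)\notin\mathcal X^0$, its kernel is spanned by $(0,v)$, and it is strictly positive on the orthogonal complement.

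The operator $K_+$ has off-diagonal entries $12\sqrt\rho\,uv$, and annihilates $W_0'=uv(1,-\sqrt\rho)$. Write a real perturbation as $U=uv(f,-\sqrt\rho\,g)$, and set

$$
\sigma_1=u^2v^2e^{\omega_1\xi},\qquad \sigma_2=\rho u^2v^2e^{\omega_2\xi},\qquad M_jh=-\sigma_j^{-1}(\sigma_jh')' .
$$

In these variables $\|U\|^2=\int(\sigma_1f^2+\sigma_2g^2)$, and

$$
K_+(f,g)=\big(\delta_1M_1f+12\rho uv(f-g),\ \ \delta_2M_2g-12uv(f-g)\big).
$$

Because $s\ne0$, this operator is not symmetric, and the usual energy argument does not apply. We compare it with

$$
K_0(f,g)=\big(\delta_1M_1f+12\rho uv(f-g),\ \ \delta_2M_2g-12uve^{-s\xi}(f-g)\big).
$$

This is self-adjoint on $\mathcal X^2$. With $\mu=12\rho uv\sigma_1=12uve^{-s\xi}\sigma_2$, its quadratic form is $D_1+D_2+J$, where

$$
D_1=\delta_1\int\sigma_1f'^2,\qquad D_2=\delta_2\int\sigma_2g'^2,\qquad J=\int\mu(f-g)^2 .
$$

(B) *The main estimate*

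**Lemma 2.** *The kernel of $K_0$ is spanned by $W_0'$, and $K_0$ is strictly positive on its orthogonal complement. There is $\nu<\omega_2$ such that*

$$
\|(K_+-K_0)U\|\le\nu\|K_0U\|\qquad\text{for all real }U\in\mathcal X^2. \tag{15}
$$

*Proof.* Put $z=\xi/2$ and $T=v-u=-\tanh z$. Then $4uv=1-T^2$ and $\sigma_j'/\sigma_j=\omega_j+2T$. We use the ground-state inequality

$$
\int\sigma_jh'^2\ge\int\sigma_j\frac{M_j\phi}{\phi}h^2, \tag{16}
$$

valid when $h$ vanishes at the zeros of $\phi$. For $h$ compactly supported away from these zeros, the difference of the two sides is $\int\sigma_j\phi^2[(h/\phi)']^2$. The cases needed below follow by density.

*Step 1.* Let $\tanh z_0=2\omega_2/3$ and $\phi=2(\sinh z-\sinh z_0)$. Then

$$
M_2\phi=\tfrac32\sinh z-\omega_2\cosh z,\qquad (M_2\phi)'\ge\tfrac14(3-2\omega_2)\phi' .
$$

Both $\phi$ and $M_2\phi$ vanish at $z_0$, so $M_2\phi/\phi\ge(3-2\omega_2)/4$. Let $g_0$ be the value of $g$ at this point. Since $\delta_2(3-2\omega_2)/4=(15-3\rho)/4\ge3/2$, eq. (16) gives

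$$
3\int\sigma_2(g-g_0)^2\le2D_2. \tag{17}
$$

*Step 2.* For $\phi=(uv)^{-1/9}$,

$$
6\frac{M_1\phi}{\phi}+4uv=\frac23+\frac23\omega_1T+\frac{16}{27}T^2\ge\frac23-\frac3{16}\omega_1^2>\frac12 .
$$

Since $2\delta_1\ge6\rho$, eq. (16) gives

$$
\frac\rho2\int\sigma_1(f-g_0)^2\le2D_1+\frac13\int\mu(f-g_0)^2. \tag{18}
$$

*Step 3.* We have $\mu/\sigma_2\le3e^{|z|}/\cosh^2z\le4$. The last inequality is $(\tau-1)(\tau-2)+\tau^{-2}\ge0$ for $\tau=e^{|z|}$. Using also $(f-g_0)^2\le3(f-g)^2+\frac32(g-g_0)^2$, we obtain

$$
\frac13\int\mu(f-g_0)^2\le J+2\int\sigma_2(g-g_0)^2 .
$$

Together with (17) and (18), this yields

$$
\Lambda\|U-g_0W_0'\|^2\le2D+J,\qquad D=D_1+D_2,\quad \Lambda=\min\{1,\rho/2\}, \tag{19}
$$

which proves the first assertion. Moreover $D+J=\langle K_0U,U-g_0W_0'\rangle$, so

$$
J(2D+J)\le(D+J)^2\le\Lambda^{-1}\|K_0U\|^2(2D+J).
$$

Hence $J\le\|K_0U\|^2/\Lambda$.

*Step 4.* From the definitions,

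$$
\|(K_+-K_0)U\|^2=12\int\mu\,\frac{\sinh^2(sz)}{\cosh^2z}\,(f-g)^2 .
$$

Since $2s\le1$, convexity gives $|\sinh(sz)|\le2s|\sinh(z/2)|$. Also $4\sinh^2(z/2)=2(\cosh z-1)\le\frac12\cosh^2z$. The right side is thus at most $6s^2J$, and (15) holds with

$$
\nu^2=\frac{6s^2}{\Lambda}=\frac{8\omega_1^2}{3\Lambda}\,\omega_2^2 .
$$

If $\rho\le2$, then $\omega_1\le3/7$ and $\Lambda\ge1/2$, so the prefactor is at most $48/49$. If $2<\rho<3$, it is less than $24/25$. ∎

(C) *A Lyapunov functional*

Let $\mathcal N$ be the span of the translation mode $W_0'$ and the phase mode $(0,i\mathcal B_0)$. We say that a wall has the *gap property* if, in $\mathcal X^0$, zero is a semisimple eigenvalue of $L$ with eigenspace $\mathcal N$, and the remaining spectrum lies in $\operatorname{Re}\lambda\le-\eta<0$.

**Proposition 1.** *The wall (11) has the gap property if $1<\rho<3$ and $\Theta\le72-8\rho^2$.*

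*Proof.* For a solution of $U_t=LU$, put

$$
R=K_0\operatorname{Re}U,\qquad I=K_-\operatorname{Im}U,\qquad E=(K_+-K_0)\operatorname{Re}U,
$$

and $\mathcal E=\langle R,\operatorname{Re}U\rangle+\langle I,\operatorname{Im}U\rangle$. By eqs. (14) and (15),

$$
\begin{aligned}
\tfrac12\dot{\mathcal E}&=-\cos\vartheta\,\big(\|R\|^2+\|I\|^2+\langle R,E\rangle\big)-\sin\vartheta\,\langle I,E\rangle\\
&\le-\cos\vartheta\,\big[(1-\nu)\|R\|^2+\|I\|^2-\nu|\tan\vartheta|\,\|R\|\,\|I\|\big].
\end{aligned}
$$

The bracket is positive definite if $\nu^2\tan^2\vartheta<4(1-\nu)$. The hypothesis on $\Theta$ is exactly $\omega_2^2\tan^2\vartheta\le4(1-\omega_2)$, so this follows from $\nu<\omega_2$.

Since $K_0$ and $K_-$ are strictly positive off their kernels, $\mathcal E$ decays exponentially. It is also equivalent to the squared $\mathcal X^1$-distance from $U$ to $\mathcal N$. As $L$ vanishes on $\mathcal N$, parabolic smoothing gives $\|U_t(t)\|\le C\operatorname{dist}(U(t-1),\mathcal N)$. Therefore $e^{tL}$ converges exponentially, in operator norm, to a projection $\Pi$ onto $\mathcal N$. This is the gap property. ∎

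# 6. Stability of domain walls

(A) *From the gap property to stability*

Keep the weights of Section 5, and take $k=1$. Let $\mathcal Z^j$ consist of those $U\in\mathcal X^j$ for which $e^{-3\xi/4}U\in H^j(-\infty,0)$. We consider walls satisfying

$$
W_0-(\sqrt X\,u,\sqrt Y\,v)\in\mathcal Z^2. \tag{20}
$$

All walls (6) do so.

**Proposition 2.** *A wall that satisfies (20), has the gap property and has two stable backgrounds is spectrally and nonlinearly stable.*

*Proof.* Nonlinear stability is proved in the Appendix. For the spectral assertion, let $\Sigma=\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$. On this connected set, $L-\lambda$ is Fredholm in $L^2$, and it is invertible for large $\lambda$. Its index is thus zero, and only eigenvalues need to be excluded.

At $+\infty$ the two components decouple. For $\lambda\in\Sigma$, no spatial exponent of component $j$ has real part $0$, because the background is stable. None has real part $-\omega_j/2$, by the gap property. No exponent lies between these lines for large $\lambda$, and hence none does for any $\lambda\in\Sigma$.

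On $\xi>0$, an $L^2$ eigenfunction $(P,Q)$ satisfies the limiting equations with sources bounded, respectively, by

$$
Ce^{-\omega_1\xi/2}(|P|+|Q|),\qquad Ce^{-\omega_1\xi/2}|Q|+Ce^{-\omega_2\xi/2}|P| .
$$

Variation of constants shows that both components lie in $L^2$ with weight $e^{\omega_1\xi/2}$. Since $\omega_2<2\omega_1$, a second application gives the weight $e^{\omega_2\xi/2}$ for $Q$. On $\xi<0$ the weights are bounded. The eigenfunction therefore lies in $\mathcal X^2$, contradicting the gap property. ∎

Condition (12) implies $\rho<3$. Lemma 1 and Propositions 1 and 2 therefore prove Theorem 3.

(B) *Chirped walls and general coefficients*

**Theorem 4.** *Fix a wall (11) with $1<\rho<3$ and $\Theta\le72-8\rho^2$.*

*(i) The nearby exact walls of Theorem 1 form an eight-dimensional manifold, on which $\alpha$, $\beta$ and $\operatorname{Im}(q_2/q_1)$ vary freely.*

*(ii) For all nearby $p_1,p_2,q_1,q_2,\gamma_1,\gamma_2$, and every nearby $\kappa_1$, eq. (1) has a wall close to the given one.*

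*Each sufficiently close wall in (i) or (ii) is spectrally and nonlinearly stable if both its backgrounds are stable, and spectrally unstable if one is unstable. If (12) holds, all sufficiently close walls in (i) and (ii) are stable.*

*Proof.* (i) By eq. (10), condition (8) has nonzero derivative with respect to $\operatorname{Re}(b/a)$. The implicit function theorem leaves the other eight real parameters free. For each of these walls we rescale $x$ to make $k=1$.

(ii) Determine $X,Y,\Omega_j$ from eq. (3), and substitute $(\sqrt Xu,\sqrt Yv)+U$ into the steady equations. This defines a smooth map of $(U,c,\kappa_2)\in\mathcal Z^2\times\mathbb R^2$ into $\mathcal Z^0$.

At the given wall, its derivatives in $U$ and $c$ are $L$ and $W_0'$. Since $d_2/a$ is real, eq. (3) gives $a\,\partial Y/\partial\kappa_2=-2d_2\kappa_2$. Modulo $L\mathcal X^2$, the derivative in $\kappa_2$ is therefore

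$$
(0,\,2id_2\mathcal B_0'-2d_2\kappa_2\mathcal B_0)=L(0,i\xi\mathcal B_0)-c\,(0,i\mathcal B_0).
$$

Now $c\ne0$, and $\mathcal X^0=L\mathcal X^2\oplus\mathcal N$ by Proposition 1. The linearized equation can thus be solved, with $U\in\mathcal X^2$, for every right side in $\mathcal Z^0$.

At $-\infty$ the coefficients of $L$ converge at the rate $e^{\xi}$. The spatial exponents are $1,-1-\omega_1$ for $P$; $1,-1-\omega_2$ for $\operatorname{Re}Q$; and $0,-\omega_2$ for $\operatorname{Im}Q$. The only one in the corresponding interval $[-\omega_j/2,3/4]$ is $0$. Subtracting a multiple of $(0,i\mathcal B_0)$ consequently puts $U$ in $\mathcal Z^2$. The derivative is onto, and the implicit function theorem gives the walls.

In both cases the profiles vary continuously in the sense of (20), so $L:\mathcal X^2\to\mathcal X^0$ varies continuously in norm. The spectrum near zero keeps total multiplicity two, and the rest stays uniformly in the left half-plane. Translation and phase symmetry supply two independent null vectors. The gap property therefore persists, and Proposition 2 applies.

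Finally, stability of a background is an open condition. Near $l=0$ its critical eigenvalue is simple and analytic, with $\operatorname{Re}\lambda=-\mathcal Dl^2+O(l^4)$, where $\mathcal D>0$ depends continuously on the coefficients. Diffusion controls large $l$, and continuity controls the remaining compact range. Lemma 1 now gives the last assertion. ∎

# 7. Conclusions

The Bekki–Nozaki ansatz for domain walls of eq. (1) reduces to one real condition on nine parameters. The two explicit families of ref. 6 contain no stable wall, whereas the full family contains an open set of stable ones. For the moving walls (11), the stability boundary is given exactly by (12), and it is set by the plane wave ahead of the wall.

Some questions remain open. We have not treated equality in (12), and the neighbourhoods in Theorem 4 are not explicit. The nonlinear result requires perturbations to decay exponentially ahead of the wall. We also do not know whether strongly chirped walls can be unstable while both backgrounds are stable.

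# Appendix

We prove the nonlinear part of Proposition 2. The strategy of combining a weighted estimate at the front with diffusive decay behind it comes from work on modulated fronts.[15,16] See ref. 17 for a recent treatment of pushed fronts. Below, $C$ and $\eta$ are positive constants independent of $t$ and $\epsilon$.

(A) *Near the wall*

System (4) is semilinear and parabolic. It has a solution with $W-W_0$ continuous in $H^2\cap\mathcal X^2$, which continues as long as it remains bounded. Write

$$
(\mathcal A,e^{-i\chi(t)}\mathcal B)(\xi+y(t),t)=W_0+U,\qquad U=(P,Q),
$$

choosing $y,\chi$ by the implicit function theorem so that $\Pi U=0$. Initially $y,\chi=O(\epsilon)$. We work on the maximal time interval on which

$$
\|U\|_\infty+\|U\|_{\mathcal X^1}<\epsilon_1, \tag{A1}
$$

with $\epsilon_1$ small and fixed. The perturbation obeys

$$
U_t=LU+N(U)+\dot y\,(W_0'+U')-\dot\chi\,(0,i\mathcal B_0+iQ). \tag{A2}
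$$

The nonlinear remainder satisfies $\|N(U)\|\le C\|U\|_\infty\|U\|$. Indeed, only the terms $\mathcal A_0|Q|^2$ and $\mathcal B_0|P|^2$ require a change of weight, and $\mathcal A_0e^{-s\xi/2}$ and $\mathcal B_0e^{s\xi/2}$ are bounded by (20).

Applying $\Pi$ to (A2) gives $|\dot y|+|\dot\chi|\le C\epsilon_1\|U\|$. The gap property gives

$$
\|e^{tL}(1-\Pi)\|_{\mathcal X^0\to\mathcal X^1}\le C(1+t^{-1/2})e^{-2\eta t}.
$$

After $1-\Pi$ is applied, the source in (A2) is at most $C\epsilon_1\|U\|_{\mathcal X^1}$. For small $\epsilon_1$, Duhamel's formula yields

$$
\|U(t)\|_{\mathcal X^1}+|\dot y|+|\dot\chi|\le C\epsilon e^{-\eta t}. \tag{A3}
$$

(B) *Behind the wall*

Take a smooth cutoff $0\le\zeta\le1$, equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge0$. Define $V=(\tilde P,\psi)$ by

$$
\tilde P=\zeta P,\qquad \sqrt Y\,e^{\psi}=\sqrt Y+\zeta Q,\qquad \psi=r+i\theta .
$$

Equation (A2) gives, on the whole line,

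$$
\begin{aligned}
\tilde P_t&=d_1\tilde P''+(w_1+\dot y)\tilde P'+(aX-bY)\tilde P+N_1+F_1,\\
\psi_t&=d_2\psi''+(w_2+\dot y)\psi'-2aYr-i\dot\chi\zeta+N_2+F_2,
\end{aligned}\tag{A4}
$$

where

$$
\begin{aligned}
N_1&=-\big[a|\tilde P|^2+bY(e^{2r}-1)\big]\tilde P,\\
N_2&=d_2\psi'^2-aY(e^{2r}-1-2r)-b|\tilde P|^2 .
\end{aligned}
$$

The terms $F_j$ arise from the cutoff and from the difference between $W_0$ and $(0,\sqrt Y)$. They vanish for $\xi>0$, and for $\xi\le0$,

$$
|F_j|\le Ce^{3\xi/4}(|U|+|U'|+|\dot y|+|\dot\chi|).
$$

Put $\mathcal OV=(\tilde P,r,\psi')$, and let $\|\cdot\|_*$ be the norm of $L^2\cap L^\infty$. Since $\omega_j/2<3/4$, we have

$$
\|F_j\|_{L^1\cap L^2}\le C\epsilon e^{-\eta t},\qquad \|N_j\|_{L^1\cap L^2}\le C\|\mathcal OV\|_*^2. \tag{A5}
$$

(C) *Linear estimates*

Let $S(t)$ be the semigroup of the constant-coefficient linear part of (A4). The terms $\dot y\,\partial_\xi$ only translate it, and do not affect the norms used here. Let $e_\theta$ be the unit vector in the $\theta$ direction.

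At $l=0$, the $\psi$ block has the eigenvalues $-2Y\operatorname{Re}a$ and $0$, the latter with eigenvector $e_\theta$. For small $l$, the $r$ component of the critical eigenvector and the damped component of $e_\theta$ are therefore $O(l)$. Intermediate $l$ are controlled by stability of the background and compactness, and large $l$ by diffusion. The Fourier symbols thus satisfy

$$
|\widehat S|\le Ce^{-\eta l^2t},\qquad |\widehat{\mathcal OS}|\le C(|l|+e^{-\eta t})e^{-\eta l^2t},\qquad |\widehat{\mathcal OS}\,e_\theta|\le C|l|e^{-\eta l^2t}.
$$

Plancherel's theorem and Fourier inversion give

$$
\begin{aligned}
\|\mathcal OS(t)V\|_*&\le Ct^{-3/4}\|V\|_{L^1\cap L^2}, &\|S(t)V\|_\infty&\le Ct^{-1/2}\|V\|_{L^1},\\
\|\mathcal OS(t)V\|_*&\le C(1+t)^{-1/2}\|V\|_{H^2}, &\|S(t)V\|_\infty&\le C\|V\|_{H^2},\\
\|\mathcal OS(t)\zeta e_\theta\|_*&\le C(1+t)^{-1/4}, &\|S(t)\zeta e_\theta\|_\infty&\le C .
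\end{aligned}\tag{A6}
$$

In the last line we use the fact that $l\hat\zeta$ is a Schwartz function. For the final bound, write the critical eigenvalue as $-ic_gl+O(l^2)$, with $c_g$ real, and compare with $e^{t(\partial_\xi^2-c_g\partial_\xi)}\zeta e_\theta$, which is bounded by $1$. The two symbols, applied to $e_\theta$, differ by at most $C(l^2t+|l|)e^{-\eta l^2t}$. The integral of this expression against $|\hat\zeta|$ is bounded uniformly in $t$.

(D) *Closing the estimates*

The initial value $V(0)$ is the sum of $-\chi(0)\zeta e_\theta$ and a function with $H^2$ norm $O(\epsilon)$. Let

$$
\mathcal M(t)=\sup_{t'\le t}\,(1+t')^{1/4}\|\mathcal OV(t')\|_* .
$$

Insert (A3), (A5) and (A6) in Duhamel's formula for (A4), and use

$$
\int_0^t\frac{dt'}{(t-t')^{3/4}(1+t')^{1/2}}\le\frac{C}{(1+t)^{1/4}},\qquad \int_0^t\frac{dt'}{(t-t')^{1/2}(1+t')^{1/2}}\le\pi .
$$

The result is

$$
\mathcal M(t)+\|V(t)\|_\infty\le C\epsilon+C\mathcal M(t)^2 .
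$$

Since $\mathcal M$ is continuous and $\mathcal M(0)=O(\epsilon)$, both terms on the left remain $O(\epsilon)$. Estimate (A3) controls $U$ on $\xi\ge-1$, so $\|U\|_\infty\le C\epsilon$. For small $\epsilon$ the bound in (A1) is never reached, and the solution is global.

By (A3), $y$ and $\chi$ converge exponentially to limits of size $O(\epsilon)$, and the solution converges exponentially on each half-line. Finally, for $\xi\le-1$,

$$
\big||\mathcal A_0+P|-|\mathcal A_0|\big|\le|\tilde P|,\qquad |\mathcal B_0+Q|-|\mathcal B_0|=\sqrt Y(e^r-1)+O(e^{3\xi/4}|Q|).
$$

The bound on $\mathcal M$, together with (A3), gives eq. (5). ∎
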